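\documentclass[11pt]{amsart}
\usepackage{parskip,geometry,amsmath,amssymb,amsthm,stmaryrd,hyperref}
\allowdisplaybreaks

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\newcommand\G{\mathcal{G}}
\newcommand\T{\mathcal{T}}
\newcommand\Q{\mathcal{Q}}
\newcommand\V{\mathcal{V}}
\newcommand\BB{\mathbf{B}}
\newcommand\BC{\mathbf{C}}
\newcommand\eps{\varepsilon}
\newcommand\spt{\operatorname{spt}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\dV{\,\mathrm{d}\|V\|}
\newcommand\dx{\,\mathrm{d}x}
\newcommand\res{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
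\numberwithin{equation}{section}

\begin{document}

\title[The Density Excess near Multiplicity 2 Planes]{On the Density Excess of Stationary Integral Varifolds near Multiplicity 2 Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\eps$-regularity theorem of Becker-Kahn, Minter and Wickramasekera for stationary integral varifolds which are close to a plane of multiplicity $2$ and satisfy a topological structural condition where the density is below $2$. We show directly that the mass ratio at points of density $2$ converges to $2$ at a power rate. The proof rests on a pointwise curvature estimate, deduced from the monotonicity formula, and on a second order expansion of the area. It uses no induction over families of cones, no regularity theory for blow-ups and no frequency function. We also show by example that two clauses in the original definition of generalised-$C^{1,\alpha}$ regularity need to be amended, and we prove the amended statements.
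\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

Let $V$ be a stationary integral $n$-varifold in an open subset of $\R^{n+k}$. If $V$ is close to a plane of multiplicity $1$, then it is a smooth graph, by Allard's theorem \cite{All72}. Near a plane of multiplicity $2$ no graphical description is possible without a further hypothesis, as a catenoid with a small neck shows. Becker-Kahn, Minter and Wickramasekera \cite{BKMW25} discovered that it is enough to exclude necks from the region where the density $\Theta_V$ is below $2$. The purpose of this paper is to give a short proof of their theorem.

We first recall their hypothesis. Write points as $X=(x,y)\in\R^n\times\R^k$, and put $P_0=\R^n\times\{0\}$ and $C_\rho(x)=B_\rho(x)\times\R^k$.

\begin{defn}\label{defn:gap}
Let $\beta\in(0,1)$. A cylinder $C_\rho(x)$ is a \emph{$\beta$-coarse gap} for $V$ if $\Theta_V<2$ throughout it and, for some $y_0\in\R^k$,
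\[
\frac32\le\frac{\|V\|(C_\rho(x))}{\omega_n\rho^n}\le\frac52,\qquad \rho^{-n-2}\int_{C_\rho(x)}|y-y_0|^2\dV<\beta^2 .
\]
The \emph{topological structural condition} holds in $C_\rho(x)$ if at least two connected components of $\spt\|V\|\cap C_{\rho/2}(x)$ meet $C_{\rho/4}(x)$.
\end{defn}

Informally, the theorem is as follows. The precise statement is Theorem \ref{thm:main}.

\begin{thmx}[{\cite[Theorem A]{BKMW25}}]\label{thm:A}
Suppose that $V$ satisfies the topological structural condition in every $\beta$-coarse gap, and that $V$ is sufficiently close to $2|P_0|$ in $C_1(0)$, with $L^2$ height excess $E$. Then in $C_{1/2}(0)$, $V$ is the graph of a $2$-valued function with Lipschitz constant at most $CE$, which is $C^{1,\alpha}$ in a generalised sense. At each singular point the tangent cone is unique and consists of four half-planes, counted with multiplicity. These cones vary H\"older continuously along the singular set.
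\end{thmx}

The proof in \cite{BKMW25}, which is the only one we know of, shows that the $L^2$ distance from $V$ to a suitable cone decays. It builds on work of Simon \cite{Sim93}, Wickramasekera \cite{Wic14}, Becker-Kahn \cite{BK17} and Minter--Wickramasekera \cite{MW24}. Most of it is devoted to a fine $\eps$-regularity theorem. This requires $L^2$ estimates proved by induction on the dimension of the spine of the cone, and a regularity theory for fine blow-ups. That theorem and a frequency function then yield a regularity theory for coarse blow-ups.

We prove decay of a different quantity, the \emph{density excess}
\[
W(Z,r):=\frac{\|V\|(\BB_r(Z))}{\omega_nr^n}-2
\]
at points $Z$ with $\Theta_V(Z)\ge2$, where $\BB_r(Z)$ is the ball in $\R^{n+k}$. No cone enters its definition, so there is no cone to optimise or improve. Our key result is the following (see Theorem \ref{thm:decay}).

\begin{thmx}\label{thm:B}
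There is $\theta=\theta(n,k)\in(0,1)$ such that, if $V$ satisfies the structural condition and is sufficiently flat at scale $r$ about a point $Z$ of density $\ge2$, then $W(Z,\theta r)\le\frac12\sup W(Z',r)$. The supremum is over the points $Z'$ of density $\ge 2$ in the cylinder of radius $r$ about $Z$.
\end{thmx}

No result of \cite{BKMW25} is used. We rely only on Allard's theory, Almgren's Lipschitz approximation, and interior estimates for linear elliptic systems. We do not treat the trichotomy or the extensions to non-zero mean curvature which are also given in \cite{BKMW25}.

\begin{remark}
Two clauses of the definition of generalised-$C^{1,\alpha}$ regularity in \cite{BKMW25} fail for explicit varifolds which satisfy all the hypotheses of Theorem \ref{thm:A}. We therefore do not prove those two clauses as printed. We prove corrected forms of them, together with all the other conclusions; see Remark \ref{rem:GC}.
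\end{remark}

\begin{remark}[Related work]
The structure in Theorem \ref{thm:A} is an input to the branch set estimate of Krummel--Minter--Wickramasekera \cite{KMW26}. The dimension bound $n-1$ for the singular set was proved for $2$-valued Lipschitz graphs by Hirsch--Spolaor \cite{HS24}, and is established for all stationary integral varifolds in the preprint \cite{OAI26}. Those two papers concern the size of the singular set rather than the structure of $V$ near it. For scalar $2$-valued stationary harmonic functions, see Cheng--Wang \cite{CW25}.

Several ideas below are borrowed. Deducing regularity from the decay of a monotone quantity is the method of Reifenberg \cite{Rei64} and Weiss \cite{Wei99}; see \cite{DHMSS22} and \cite{CV26} for recent instances, the latter without minimality. The use of the remainder in the monotonicity formula at all points of high density goes back to Hardt--Simon \cite{HS79} and Simon \cite{Sim93}. Proposition \ref{prop:curv} combines cone splitting, as in \cite{CN13}, with a linearised form of Simons' computation \cite{Sms68}. Lemma \ref{lem:split} is essentially \cite[Lemma 3.1]{BKMW25}. The truncation in Section \ref{sec:coarse} is the one behind property $(\mathfrak B6)$ of \cite{BKMW25}, and the two-stage blow-up follows \cite{Wic14}. A far more general comparison of mass with tilt than the one in Section \ref{sec:coarse} is used in \cite{OAI26}.
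\end{remark}

\subsection*{Overview of the Proof}
Let $\sigma^2$ be the supremum in Theorem \ref{thm:B}. We first show that the curvature of $V$ is at most $C\sigma/d$ at distance $d$ from the points of density $\ge2$ (Proposition \ref{prop:curv}). This takes the place of the $L^2$ estimates of \cite{BKMW25}.

If Theorem \ref{thm:B} fails, then there is an annulus on which $W$ is comparable to $\sigma^2$ but varies only by $o(\sigma^2)$. For the graph of a small function $\varphi$, a smoothed version of $W$ is given to second order by the Weiss energy
\begin{equation}\label{eq:Q}
\Q(\varphi):=\int_{\R^n}\Big(\tfrac12\psi(|x|^2)|D\varphi|^2+\psi'(|x|^2)|\varphi|^2\Big)\dx .
\end{equation}
Here, and throughout, $\psi$ is a fixed smooth non-increasing function with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[4,\infty)$. This energy vanishes if $\varphi$ is harmonic off its zero set and homogeneous of degree one on the annulus. So we reach a contradiction once the expansion is justified up to an error $o(\sigma^2)$.

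When $V$ is within $O(\sigma)$ of a plane, this is done in Section \ref{sec:coarse}. Otherwise the two sheets have slopes that differ by much more than $\sigma$, and the curvature estimate confines all singularities to a very thin strip. We rotate the difference of the sheets on one side of the strip, so as to remove any twist, and interpolate across the strip. This leaves two single-valued functions, to which Taylor's formula applies (Section \ref{sec:fine}). Theorem \ref{thm:A} then follows by iteration (Section \ref{sec:proof}).

\section{Notation and Preliminaries}\label{sec:prelim}

Fix $n\ge2$ and $k\ge1$. We write $\pi(x,y)=x$ and $\ell(r)=1+|\log r|$. Balls in $\R^n$ are denoted by $B_r(x)$, and centres at the origin are omitted. The space $\A_2$ of unordered pairs carries its usual metric $\G$, and $\mathbf v(f)$ is the varifold associated to the graph of a Lipschitz $2$-valued function $f$.

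Unless stated otherwise, $V$ is a stationary integral $n$-varifold in an open cylinder, with bounded support. Thus test vector fields need compact support only in $x$. We write $\V_\beta$ for the class of such $V$ which satisfy the structural condition in every $\beta$-coarse gap in their domain. The symbols $\nabla$ and $\perp$ denote the tangential gradient and the normal projection on $V$. Put
\[
\D=\{\Theta_V\ge2\},\qquad \Gamma=\pi(\D),\qquad d(x)=\dist(x,\Gamma),\qquad \mu=\pi_\#\|V\|-2\mathcal L^n .
\]
Points of $\D$ are written $Z=(z,y_Z)$.

\subsection{Stationary Integral Varifolds}
We use freely the compactness and constancy theorems, the upper semi-continuity of density, and Allard's regularity theorem with its interior estimates \cite{All72,Sim83}. For $Z\in\D$, the monotonicity formula gives $W(Z,r)\ge0$ and
\begin{equation}\label{eq:mono}
W(Z,r)-W(Z,s)=\frac1{\omega_n}\int_{\BB_r(Z)\setminus\BB_s(Z)}\frac{|(X-Z)^\perp|^2}{|X-Z|^{n+2}}\dV .
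\end{equation}
In particular $\int_{\BB_r(Z)}|(X-Z)^\perp|^2\dV\le\omega_nr^{n+2}W(Z,r)$. For $(x_1,y_1)\in\spt\|V\|$ and $y_0\in\R^k$, we have the mean value and reverse Poincar\'e inequalities
\begin{equation}\label{eq:mean}
|y_1-y_0|^2\le\frac{C}{r^n}\int_{\BB_r(x_1,y_1)}|y-y_0|^2\dV,\qquad \int_{C_r}|\nabla y|^2\dV\le\frac C{r^2}\int_{C_{2r}}|y-y_0|^2\dV .
\end{equation}

We also need Almgren's Lipschitz approximation in the following form \cite[Corollary 3.11]{Alm00}; see also \cite{Men10,BDD25}.

\begin{theorem}[Almgren]
Suppose that, in $C_2$, $V$ is sufficiently close to $2|P_0|$ as a varifold and $\sup_{\spt\|V\|}|y|$ is sufficiently small. Then there are a $1$-Lipschitz $f:B_1\to\A_2(\R^k)$ and a Borel set $K\subset B_1$ such that $V=\mathbf v(f)$ over $B_1\setminus K$ and $\mathcal L^n(K)+\|V\|(K\times\R^k)\le C\int_{C_2}|\nabla y|^2\dV$.
\end{theorem}

By the area formula, it follows under the same hypotheses that
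\begin{equation}\label{eq:alm}
|\mu|(B_1)\le C\int_{C_2}|\nabla y|^2\dV .
\end{equation}

\subsection{Two Consequences of the Monotonicity Formula}
For $Z\in\D$, define $H(Z,r)\ge0$ by
\[
H(Z,r)^2=r^{-n-2}\int\psi(|X-Z|^2/r^2)\,|y-y_Z|^2\dV .
\]
By \eqref{eq:mean},
\begin{equation}\label{eq:sup}
|y-y_Z|\le CrH(Z,r)\qquad\text{on }\spt\|V\|\cap\BB_{r/2}(Z).
\end{equation}

\begin{lemma}\label{lem:height}
If $Z\in\D$, $0<s\le r$ and $W(Z,2r)\le\sigma^2$, then $|H(Z,s)-H(Z,r)|\le C\sigma\,\ell(s/r)$.
\end{lemma}

\begin{proof}
Take $Z=0$ and $\sigma>0$, and regard $y$ as the vector $(0,y)$. The first variation formula with the field $\psi(|X|^2/s^2)|y|^2X$ gives
\[
s\frac{\mathrm d}{\mathrm ds}H(0,s)^2=-2s^{-n-2}\int\Big(\psi\,y\cdot X^\perp+\psi'\,\frac{|y|^2}{s^2}|X^\perp|^2\Big)\dV .
\]
By \eqref{eq:mono}, the right side is at most $C(\sigma H+\sigma^2)$ in absolute value. Hence $|s\frac{\mathrm d}{\mathrm ds}(H^2+\sigma^2)^{1/2}|\le C\sigma$, and we integrate.
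\end{proof}

A \emph{sheet} of $V$ is a smooth solution $u$ of the minimal surface system, with small gradient, whose graph lies in $\spt\|V\|$.

\begin{lemma}\label{lem:jacobi}
Let $Z\in\D$, and let $u$ be a sheet over $B_\rho(x)$ whose graph lies in $\BB_{K\rho}(Z)$. Then, at $x$,
\[
\rho^{-1}|u-y_Z-Du\,(x-z)|+|D^2u\,(x-z,\cdot)|+\rho\,|(x-z)\cdot D(D^2u)+D^2u|\le C_K W(Z,K\rho)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $J=u-y_Z-Du\,(x-z)$ is generated by dilating the graph about $Z$, so it solves the linearised minimal surface system. It satisfies $|J|\le C|(X-Z)^\perp|$. Now apply \eqref{eq:mono} and the interior estimates for $J$, $DJ$ and $D^2J$.
\end{proof}

\section{Main Results}

In the following theorem $\D$ and $\Gamma$ refer to $\widetilde V$. As in \cite[Theorem A]{BKMW25}, the structural condition is imposed on $\widetilde V$.

\begin{theorem}\label{thm:main}
There are $c,\alpha\in(0,1)$ and $C<\infty$, depending only on $n$ and $k$, with the following property. Let $\beta\in(0,1)$, and let $V$ be a stationary integral $n$-varifold in $\BB_2$ with
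\[
\frac32\le\frac{\|V\|(\BB_1)}{\omega_n}\le\frac52,\qquad E:=\Big(\int_{C_1}|y|^2\dV\Big)^{1/2}<c\beta^2 .
\]
Suppose that $\widetilde V=V\res\BB_{3/2}$ satisfies the structural condition in every $\beta$-coarse gap contained in $C_1$. Then either $\widetilde V\res C_{1/2}$ is zero or a single smooth graph of multiplicity one, which is impossible if $\|V\|(\BB_2)\le\frac52\omega_n2^n$, or else $\widetilde V\res C_{1/2}=\mathbf v(f)$ for some $f:B_{1/2}\to\A_2(\R^k)$ with the following properties.
\begin{enumerate}
\item $\sup|f|+\Lip f\le CE$. The two values of $f$ coincide exactly on $\Gamma$, and off $\Gamma$ the function $f$ is locally a pair of smooth functions. In particular all singular points lie in $\D$.
\item At each $X\in\spt\|\widetilde V\|\cap C_{1/2}$ there is a unique tangent cone $\BC_X$, and $\dist_{\mathcal H}(\BC_X\cap\BB_1,P_0\cap\BB_1)\le CE$. It is a plane of multiplicity $1$ or $2$, a sum of two distinct planes, or a stationary sum of four distinct half-planes with a common boundary. For $Z\in\D$ it is the graph of a function $v_z$ with $\G(f(z+\xi),y_Z+v_z(\xi))\le CE|\xi|^{1+\alpha}$.
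\item For $Z,Z'\in\D\cap C_{1/2}$, $\ \dist_{\mathcal H}(\BC_Z\cap\BB_1,\BC_{Z'}\cap\BB_1)\le CE|Z-Z'|^\alpha$.
\item For $Z\in\D\cap C_{1/2}$ and $0<r<1/4$, $\ r^{-n-2}\int_{\BB_r(Z)}\dist^2(X,Z+\BC_Z)\dV\le CE^2r^{2\alpha}$.
\end{enumerate}
Let $\T$ be the set of \emph{twisted} points, that is, those $z\in\Gamma$ for which $\BC_Z$ is not a sum of two (possibly equal) planes. By {\rm(1)} and {\rm(2)}, $f$ is differentiable off $\T$.
\begin{enumerate}
\setcounter{enumi}{4}
\item If $x,x'\in B_{1/2}\setminus\T$, and either $x'\in\Gamma$ or the segment $[x,x']$ misses $\T$, then $\G(Df(x),Df(x'))\le CE|x-x'|^\alpha$.
\item Let $z\in\Gamma\cap B_{1/2}$, and suppose that $\BC_Z$ is not a multiplicity $2$ plane. Then near $z$ we have $f=\llbracket u_1\rrbracket+\llbracket u_2\rrbracket$, where $u_1,u_2$ are Lipschitz, and are $C^{1,\alpha}$ up to the boundary on each side of a $C^{1,\alpha}$ hypersurface $\Sigma\supset\Gamma$. If $z\in\T$, then $\Sigma=\Gamma=\T$ near $z$. If $z\notin\overline\T$, then $u_1,u_2$ are $C^{1,\alpha}$ near $z$. The latter is the case whenever $\BC_Z$ consists of two planes meeting in dimension $\le n-2$.
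\end{enumerate}
\end{theorem}

\begin{remark}
The bound on $\|V\|(\BB_2)$ is assumed in the course of the proof in \cite{BKMW25}. Without it the first alternative can occur, because the mass in $\BB_1$ may concentrate at $\partial\BB_1$. A large multiple of a catenoid with waist radius slightly less than $1$ is an example.
\end{remark}

\begin{remark}[Generalised-$C^{1,\alpha}$ regularity]\label{rem:GC}
Conclusions (1)--(4) contain the four numbered conclusions of \cite[Theorem 2.5]{BKMW25}. Conclusions (2), (3), (5) and (6) give the requirements of \cite[Definition 2.4]{BKMW25}: first order approximation at every point, continuity of the tangent maps on $\T$ and off $\T$, $C^{1,\alpha}$ bounds on any ball where $f$ is a pair of $C^1$ functions, and four $C^{1,\alpha}$ sheets meeting only along their common boundary at twisted points. There are two exceptions.
\begin{enumerate}
\item[(i)] That definition requires each point to be twisted, or to have a multiplicity $2$ tangent plane, or to have a neighbourhood on which $f$ is a pair of $C^1$ functions. One must also allow limits of twisted points at which the tangent cone is a pair of distinct planes (Example \ref{ex:1}). These points are described by (6).
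\item[(ii)] Its clause (c) asks that $Df$ be H\"older continuous on every compact set of points of the last two kinds. One must exclude pairs of points separated by $\T$, as in (5) (Example \ref{ex:2}).
\end{enumerate}
If $\T=\emptyset$, as is always the case for $k=1$, then neither issue arises and (5) says that $f\in C^{1,\alpha}$.
\end{remark}

In both examples $n=k=2$ and $a>0$ is small. The varifold is a sum of two Lipschitz graphs which meet only at points of density $2$, so the structural condition holds for every $\beta$.

\begin{example}\label{ex:1}
For $\zeta\in\mathbb C$ with $|\zeta|<3$, using the principal branch of $\zeta^{3/2}$, let
\[
X(\zeta)=\Big(\operatorname{Re}\int_0^\zeta\big(1+a^2-\tfrac94a^2\xi\big)^{1/2}\mathrm d\xi,\ \operatorname{Im}\zeta,\ a\operatorname{Im}\zeta,\ a\operatorname{Re}\zeta^{3/2}\Big).
\]
This map is Lipschitz and weakly conformal, and parametrises a graph. Its Laplacian is a vertical vector measure carried by the negative real axis, where $y=0$. The first variations of this graph and of its image under $y\mapsto-y$ therefore cancel, and their sum is stationary. At $\zeta=-r<0$, the slopes in the $x_2$ direction are $\pm a(1,-\frac32\sqrt r)$ on one side and $\pm a(1,\frac32\sqrt r)$ on the other, so these points are twisted. At the origin the tangent cone is the pair of planes $y=\pm(ax_2,0)$.
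\end{example}

\begin{example}\label{ex:2}
Let $u=a^{-1}\log(\cos ax_1/\cos ax_2)$ be Scherk's solution, with positive and negative parts $u^\pm$. Let $f=\llbracket(u^+,u^-)\rrbracket+\llbracket-(u^+,u^-)\rrbracket$. The four conormals cancel along the diagonals, so $\mathbf v(f)$ is stationary. The tangent cone at the origin is $2|P_0|$, and $Df$ jumps by an amount comparable to $a|x|$ across the diagonals. Hence $Df$ is not H\"older continuous on the compact set formed by the origin and a sequence of pairs $x_j,x_j'\to0$, on opposite sides of a diagonal, with $|x_j-x_j'|\le e^{-1/|x_j|}$.
\end{example}

We now state Theorem \ref{thm:B} precisely. Let $Z\in\D$, with $C_{2r}(z)$ contained in the domain of $V$, and put
\[
W^*(Z,r)=\sup\{W(Z',r):Z'\in\D\cap C_r(z)\}.
\]
We say that $V$ is \emph{$\eps$-flat at $(Z,r)$} if $W^*(Z,r)\le\eps^2$ and $|y-y_Z|\le\eps r$ on $\spt\|V\|\cap C_{2r}(z)$.

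\begin{theorem}\label{thm:decay}
There are $\theta,\eta\in(0,\frac12)$, depending only on $n$ and $k$, such that if $V\in\V_\beta$ is $\eta\beta^2$-flat at $(Z,r)$, then $W(Z,\theta r)\le\frac12W^*(Z,r)$.
\end{theorem}

\section{Consequences of the Structural Condition}

The structural condition enters only through the next lemma.

\begin{lemma}\label{lem:split}
Suppose that $V_j\in\V_{\beta_j}$ converge to $2|P_0|$ in $U\times\R^k$, that $\Theta_{V_j}<2$ there, and that $\sup_{\spt\|V_j\|}|y|=o(\beta_j)$. Then over any ball $B\Subset U$, for large $j$, $V_j$ is the sum of two disjoint sheets, whose $C^m$ norms are at most $C_{m,B}\sup_{\spt\|V_j\|}|y|$.
\end{lemma}

\begin{proof}
If $B_\rho(x)\Subset U$, then $C_\rho(x)$ is a $\beta_j$-coarse gap for large $j$. So the compact set $\spt\|V_j\|\cap\overline{C_{\rho/3}(x)}$ has two components which meet $C_{\rho/4}(x)$. It is therefore the union of two disjoint compact sets, each of which meets $C_{\rho/4}(x)$. The restrictions of $V_j$ to these sets are stationary in $C_{\rho/3}(x)$. Subsequentially they converge to $q_1|P_0|$ and $q_2|P_0|$, where $q_1+q_2=2$, and $q_i\ge1$ by monotonicity. Apply Allard's theorem to each, and cover $B$.
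\end{proof}

\begin{prop}[Curvature estimate]\label{prop:curv}
There are $R,\eta_1,C>0$, depending only on $n$ and $k$, with the following property. Let $V\in\V_\beta$ and $Z\in\D$, let $|x-z|=d(x)=r>0$, and suppose that $V$ is $\eta_1\beta$-flat at $(Z,Rr)$. Then over $B_{r/2}(x)$, $V$ is the sum of two disjoint sheets, each satisfying
\[
|Du|\le\frac Cr\sup_{\spt\|V\|\cap C_{2r}(z)}|y-y_Z|,\qquad |D^2u(x)|\le\frac Cr\,W^*(Z,Rr)^{1/2}.
\]
\end{prop}

\begin{proof}
Suppose that $V_j$ and $x_j$ violate this with $R=C=j$ and $\eta_1=j^{-2}$. Normalise so that $Z=0$ and $r=1$, and put $\sigma_j^2=W^*(0,j)$. Passing to a subsequence, $V_j\to2|P_0|$, $x_j\to x_\infty$, and $\Gamma_j\to\Gamma_\infty$ locally in Hausdorff distance. Lemma \ref{lem:split} applies off $\Gamma_\infty$, and in particular in $B_1(x_\infty)$. So it is the last estimate which fails: $|D^2u(x_j)|>j\sigma_j$ for one of the sheets.

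Let $S$ be the linear span of $\Gamma_\infty$. Choose a basis of $S$ in $\Gamma_\infty$ and approximate it by points of $\Gamma_j$. After rotations of $\R^n$ tending to the identity, these points lie in $S$. Every $p\in S$ is then an affine combination of them and of $0\in\Gamma_j$, with bounded coefficients. Write $A=D^2u$. Taking the same combination in Lemma \ref{lem:jacobi}, we get
\begin{equation}\label{eq:transport}
|A(x-p,\cdot)|+|(x-p)\cdot DA+A|\le C\sigma_j
\end{equation}
for both sheets, locally uniformly for $p\in S$ and $x\notin\Gamma_\infty$.

If $x_\infty\in S$, take $p=x_\infty$. Then $\frac{\mathrm d}{\mathrm ds}\big[sA(p+s(x_j-p))\big]=O(\sigma_j)$ for $0\le s\le1$. Hence $|A(x_j)|\le C\sigma_j$, a contradiction.

So $x_\infty\notin S$, and $m=\dim S^\perp\ge1$. Let $K_j$ be the maximum of $|A|$ over both sheets above the unit sphere of $S^\perp$, attained at $\xi_j\to\xi$. By \eqref{eq:transport}, $x\cdot DA+A$ and the derivatives of $A$ along $S$ are $O(\sigma_j)$. Integrating first along $S$ and then radially gives $|A|\le C(K_j+\sigma_j)$ on compact subsets of $\R^n\setminus S$. Thus $\sigma_j/K_j\to0$.

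Take the sheet which attains the maximum, subtract its first order Taylor polynomial at $\xi_j$, and divide by $K_j$. Near $\xi$, a subsequence of these functions converges smoothly to a harmonic function $v$, and $A_\infty=D^2v$ satisfies \eqref{eq:transport} with right side zero. So $A_\infty$ is invariant along $S$ and homogeneous of degree $-1$. With $\rho=\dist(\cdot,S)$, it follows that $|A_\infty|^2\le\rho^{-2}$ near $\xi$, with equality at $\xi$. We also have $A_\infty(\xi,\cdot)=0$ and $D^3v(\xi,\cdot,\cdot)=-A_\infty$ at $\xi$. Since $D^3v$ is symmetric, this gives $|D^3v|^2\ge3|A_\infty|^2=3$ there. Hence, at $\xi$,
\[
6\le2|D^3v|^2=\Delta|A_\infty|^2\le\Delta\rho^{-2}=8-2m .
\]
So $m=1$. But then the vectors $\xi-p$ with $p\in S$ span $\R^n$, and \eqref{eq:transport} gives $A_\infty(\xi)=0$, a contradiction.
\end{proof}

\part{Decay of the Density Excess}

In this part we prove Theorem \ref{thm:decay}.

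\section{The Blow-Up Sequence}\label{sec:setup}

Suppose that for each $j$ the theorem fails with $\theta=4^{-j}$ and $\eta=16^{-j}$, for some $V_j\in\V_{\beta_j}$. Normalise so that $Z=0$ and $r=1$, and put $\sigma_j^2=W^*(0,1)$. Then $W(0,4^{-j})>\sigma_j^2/2$, and in particular $\sigma_j>0$. One of the $j$ dyadic intervals $[s,2s]\subset[4^{-j},2^{-j}]$ satisfies $W(0,2s)-W(0,s)\le\sigma_j^2/j$. Dilate by $1/s$.

From now on we drop the index $j$ and pass to subsequences without comment. All estimates are asserted on an arbitrary fixed bounded set, for large $j$, with constants independent of $j$. We have $V\to2|P_0|$ locally in $\R^{n+k}$, both $\sigma$ and $\sup_{\spt\|V\|}|y|$ are at most $4^{-j}\beta^2$, and
\begin{equation}\label{eq:seq}
W(Z,r)\le\sigma^2\quad\text{for }Z\in\D\text{ and bounded }r,\qquad \int_{\BB_2\setminus\BB_1}|X^\perp|^2\dV=o(\sigma^2).
\end{equation}
Integrating the inequality $W(0,r)>\sigma^2/2$ over $1\le r\le2$ against $-r^n\frac{\mathrm d}{\mathrm dr}\psi(r^2)$, we find
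\begin{equation}\label{eq:M}
M:=\int\psi(|X|^2)\dV-2\int_{\R^n}\psi(|x|^2)\dx\ \ge\ \tfrac12\omega_n\sigma^2 .
\end{equation}
We shall show that $M=o(\sigma^2)$.

Call coordinates \emph{admissible} if they arise from the original ones by rotations of $\R^{n+k}$ which converge to a rotation preserving $P_0$. Such a change does not affect \eqref{eq:seq} or \eqref{eq:M}. The objects $H,\Gamma,d,\mu$ always refer to the current coordinates, and $\Gamma_\infty\ni0$ is the local Hausdorff limit of $\Gamma$.

\begin{lemma}\label{lem:basic}
In admissible coordinates, suppose that $\lambda\to0$ and $H(0,1)+\sigma\le C\lambda$. Then $|y|\le C\lambda$ on $\spt\|V\|$, and for $Z\in\D$ and $r\ge\sigma^5$,
\begin{equation}\label{eq:h}
|y-y_Z|\le Cr(\lambda+\sigma\ell(r))\qquad\text{on }\spt\|V\|\cap C_r(z).
\end{equation}
If $d(x)\ge\sigma^4$, then over $B_{d(x)/2}(x)$, $V$ is the sum of two disjoint sheets, each satisfying
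\begin{gather}
|Du|\le C\big(\lambda+\sigma\ell(d(x))\big),\qquad |D^2u|\le C\sigma/d(x),\label{eq:D2}\\
|u(x)-y_Z-Du(x)(x-z)|\le C_K\,\sigma\, d(x)\qquad\text{if }Z\in\D\text{ and }|x-z|\le Kd(x).\label{eq:J}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem:height} and \eqref{eq:sup} at the origin give $|y|\le C\lambda$. Applied at $Z$, they then give \eqref{eq:h} with $\BB_{2r}(Z)$ in place of $C_r(z)$. Since $\lambda+\sigma\ell(\sigma^5)\to0$, it follows that $|y-y_Z|=o(|X-Z|)$ when $|X-Z|\ge\sigma^5$. Hence $\spt\|V\|\cap C_r(z)\subset\BB_{2r}(Z)$, which proves \eqref{eq:h}.

In the original coordinates we may take $\lambda=4^{-j}\beta^2$, and then $\lambda+\sigma\ell(\sigma^5)=o(\beta)$. So Proposition \ref{prop:curv} applies wherever $d(x)\ge\sigma^5$. Moreover $\dist(X,\D)\le2\max\{d(x),\sigma^5\}$ on $\spt\|V\|$. Thus every $X\in\spt\|V\|$ with $\dist(X,\D)>2\sigma^5$ is a regular point of multiplicity one, at which the tangent plane is $o(1)$-close to $P_0$ and the second fundamental form is at most $C\sigma/\dist(X,\D)$.

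This last statement holds equally in any admissible coordinates. If $d(x)\ge\sigma^4$ there, it shows that $\pi$ is a covering map from the part of $\spt\|V\|$ over $B_{3d(x)/4}(x)$. There are two sheets, because by \eqref{eq:seq} and \eqref{eq:h}, $V$ is close to a multiplicity $2$ plane at scale $d(x)$ about the nearest point of $\D$. The gradient bound follows from \eqref{eq:h} and interior estimates, and \eqref{eq:J} from Lemma \ref{lem:jacobi}.
\end{proof}

\section{Blow-Up off a Plane}\label{sec:coarse}

\begin{prop}\label{prop:coarse}
There are admissible coordinates, numbers $\lambda$ as in Lemma \ref{lem:basic}, linear maps $L:\R^n\to\R^k$, and a fixed ball $B\Subset\R^n\setminus\Gamma_\infty$, such that
\[
\tau:=\sigma/\lambda\to0,\qquad c\lambda\le|L|\le C\lambda,
\]
and the two sheets over $B$ satisfy $Du_1=L+O(\sigma)$ and $Du_2=-L+O(\sigma)$.
\end{prop}

\begin{proof}
Choose coordinates in which $P_0$ minimises $\int\psi(|X|^2)\dist^2(X,P)\dV$ among $n$-planes $P$ through the origin. They are admissible, and minimality gives $\int\psi(|X|^2)\,y\otimes x\dV=0$. Put $\lambda=H(0,1)+\sigma$. By Lemma \ref{lem:basic} and \eqref{eq:mean}, $|y|\le C\lambda$ and $\int|\nabla y|^2\dV\le C\lambda^2$ locally. So $\lambda^{-1}\pi_\#(y\|V\|)$ converges to $2h\dx$ for some locally bounded $h:\R^n\to\R^k$.

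\textbf{Step 1:} \emph{The average $h$ vanishes.} Let $\zeta\in C_c^\infty(\R^n)$, and let $y^\kappa$ be a component of $y$, with corresponding unit vector $e_\kappa$. Testing with $y^\kappa D\zeta-\zeta e_\kappa$ gives $\int y^\kappa\operatorname{div}_V(D\zeta)\dV=0$. As $\operatorname{div}_V(D\zeta)=\Delta\zeta+O(|\nabla y|^2)$, the function $h$ is harmonic. If $\zeta$ is supported in $B_2\setminus\overline B_1$, then testing with $\zeta y^\kappa X$ and using \eqref{eq:seq} gives
\[
\int y^\kappa\big((n+1)\zeta+x\cdot D\zeta\big)\dV=\int(\zeta e_\kappa+y^\kappa D\zeta)\cdot X^\perp\dV=o(\lambda).
\]
Hence $x\cdot Dh=h$ on the annulus, and so $h$ is linear. Since $\int\psi(|x|^2)\,h\otimes x\dx=0$, we conclude that $h=0$.

\textbf{Step 2:} \emph{There is little tilt near $\Gamma_\infty$.} Let $N_s=\{x\in B_3:\dist(x,\Gamma_\infty)<s\}$. By \eqref{eq:h}, the oscillation of $y/\lambda$ over $B_r(z)$ is at most $Cr\ell(r)$ for $z\in\Gamma$. As $h=0$, it follows that $y_Z=o(\lambda)$. Therefore, for each small $s$ and all large $j$,
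\begin{equation}\label{eq:small}
|y|\le\lambda\sqrt s\qquad\text{over }N_{3s}.
\end{equation}
Let $\chi$ be smooth and non-decreasing, with $\chi'=1$ on $[-\lambda\sqrt s,\lambda\sqrt s]$ and $|\chi|\le2\lambda\sqrt s$. Let $\zeta\ge0$ be a cut-off function equal to $1$ on $B_3$. Testing with $\zeta(x)\chi(y^\kappa)e_\kappa$ and summing over $\kappa$ gives
\[
\int_{N_{3s}\times\R^k}|\nabla y|^2\dV\le C\lambda\sqrt s\int|D\zeta||\nabla y|\dV\le C\lambda^2\sqrt s .
\]
Cover $N_s\cap B_2$ by balls of radius $s$ whose doubles lie in $N_{3s}$ and have bounded overlap. Then \eqref{eq:alm} gives $|\mu|(N_s\cap B_2)\le C\lambda^2\sqrt s$ for large $j$.

\textbf{Step 3:} \emph{Conclusion.} Over $B_2\setminus N_s$, $V$ consists of two sheets with gradient at most $C_s\lambda$. So $\mu=\frac12\pi_\#(|\nabla y|^2\|V\|)+O(\lambda^4)\dx$ there. Also $\psi(|X|^2)=\psi(|x|^2)+\psi'(|X|^2)|y|^2+O(\lambda^4)$. Letting $j\to\infty$ and then $s\to0$, we obtain
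\[
M=\int\Big(\tfrac12\psi(|X|^2)|\nabla y|^2+\psi'(|X|^2)|y|^2\Big)\dV+o(\lambda^2).
\]
By the first variation formula with the field $\psi(|X|^2)y$, the integral equals $\int\psi'(|X|^2)\,y\cdot X^\perp\dV$. This is $o(\lambda\sigma)$ by \eqref{eq:seq}. Thus $M=o(\lambda^2)$, and \eqref{eq:M} gives $\sigma=o(\lambda)$.

In particular $H(0,1)\ge\lambda/2$. By \eqref{eq:small}, for a fixed small $s$ there is $x_0\in B_2\setminus N_s$ at which one of the sheets has $|u_1|\ge c\lambda$. Near $x_0$ we have $(u_1+u_2)/\lambda\to2h=0$ smoothly, so $|u_1-u_2|(x_0)\ge c\lambda$. By \eqref{eq:J} with $Z=0$, also $|Du_1-Du_2|(x_0)\ge c\lambda$.

Finally, rotate by an angle $O(\lambda)$ so that $P_0$ becomes the midpoint, in the Grassmannian, of the two tangent planes above $x_0$. These planes are then the graphs of $L$ and $-L$, with $|L|$ comparable to $\lambda$. The estimates on $B$ follow from \eqref{eq:D2}.
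\end{proof}

\section{Blow-Up off a Cone}\label{sec:fine}

We continue in the coordinates of Proposition \ref{prop:coarse}. Note that $\tau^3\gg\sigma^4$ and that $\sigma\ell(\tau^3)=o(\lambda)$. So Lemma \ref{lem:basic} applies at all scales above $c\tau^3$, and bounds the gradients of the sheets there by $C\lambda$.

\textbf{Step 1:} \emph{The four half-sheets.} Rotate $\R^n$ so that $e_n$ is an eigenvector of $L^TL$ with the largest eigenvalue. Then $|L\xi|\ge c\lambda|\xi_n|$ for all $\xi$. Write $x=\hat x+x_ne_n$, where $\hat x\in\Pi:=\{x_n=0\}$. Apply \eqref{eq:J} in $B$ to $Z\in\D$ and to the origin, and subtract. The two sheets give $y_Z=Lz+O(\sigma)$ and $y_Z=-Lz+O(\sigma)$. Hence
\begin{equation}\label{eq:top}
|y_Z|+|Lz|\le C\sigma,\qquad |z_n|\le C\tau\qquad\text{for }Z\in\D .
\end{equation}
In particular $\Gamma_\infty\subset\Pi$. We may assume that $B$ meets $\{x_n>0\}$. By \eqref{eq:D2}, over compact subsets of $\{\pm x_n>0\}$ there are two sheets $u_1^\pm,u_2^\pm$, with
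\[
Du_i^\pm=L_i^\pm+O(\sigma),\qquad L_1^+=L,\quad L_2^+=-L,\quad |L_i^-|\le C\lambda,
\]
for constant matrices $L_i^\pm$. As before $L_i^\pm z=y_Z+O(\sigma)$, so $L_i^\pm\hat z=O(\sigma)$ by \eqref{eq:top}. Thus, \emph{if $\Gamma_\infty$ spans $\Pi$}, all four matrices are $O(\sigma)$ on $\Pi$. In that case we alter them by $O(\sigma)$ so that
\begin{equation}\label{eq:rankone}
L_i^\pm=a_i^\pm\otimes e_n,\qquad a_1^+=-a_2^+=:a,\qquad L=a\otimes e_n .
\end{equation}

Label the sheets $u_i^-$ so as to minimise the \emph{twist}
\[
t:=|L_1^--L_1^+|+|L_2^--L_2^+|.
\]
Either $t=O(\sigma)$, the \emph{untwisted case}, or $t/\sigma\to\infty$, the \emph{twisted case}. If some point of $\Pi$ is not in $\Gamma_\infty$, then the sheets continue across $\Pi$ near it, and \eqref{eq:D2} gives $t=O(\sigma)$. So in the twisted case $\Gamma_\infty=\Pi$ and \eqref{eq:rankone} holds. Put
\[
\delta=4\tau^3\ \text{ in the untwisted case},\qquad \delta=4\tau^3+\tau^2\sigma/t\ \text{ in the twisted case}.
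\]
In both cases $\delta=o(\tau^2)$, that is, $\lambda^2\delta=o(\sigma^2)$.

\textbf{Step 2:} \emph{$\Gamma$ lies in a strip of width $\delta$.} We claim that for $z,z'\in\Gamma$ and dyadic $r\in[\tau^3,1]$,
\begin{equation}\label{eq:slab}
|z_n-z_n'|\le C\tau r\ell(r)\qquad\text{whenever }|z-z'|\le r .
\end{equation}
Fix $z$, and suppose that this is known at all dyadic scales in $[2r,1]$. Since $\tau\ell(\tau^3)\to0$, this and \eqref{eq:top} imply that $d(z+se_n)\ge s/2$ for $r\le s\le1$. Integrating \eqref{eq:D2} along this segment gives $Du_i^+=L_i^++O(\sigma\ell(r))$ at $z+re_n$. Apply \eqref{eq:J} there to $Z$ and to $Z'$, and subtract. This gives $L_i^+(z-z')=y_Z-y_{Z'}+O(\sigma r\ell(r))$ for $i=1,2$. Hence $|L(z-z')|\le C\sigma r\ell(r)$, which implies \eqref{eq:slab}. The constant does not depend on the number of steps, because the induction hypothesis was used only to get $d(z+se_n)\ge s/2$.

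Let $m(s)=\min\{s/10,\,C_1\tau\sqrt s\}$, an increasing concave function. If $C_1$ is large, then \eqref{eq:top} and \eqref{eq:slab} give $|z_n-z'_n|\le m(|\hat z-\hat z'|)+\tau^3$ on $\Gamma\cap B_{20}$. Therefore
\[
g(\hat x):=\inf_{z\in\Gamma\cap B_{20}}\big(z_n+m(|\hat x-\hat z|)\big)
\]
has modulus of continuity $m$, and satisfies $|g(\hat z)-z_n|\le\tau^3$ on $\Gamma\cap B_{20}$. Also $|g|\le C\tau$ locally. Define
\[
Q=\{|\hat x|<3,\ |x_n|<3\},\qquad \Omega^\pm=\{x\in Q:\pm(x_n-g(\hat x))>\delta\},
\]
and put $\Omega=\Omega^+\cup\Omega^-$ and $N=Q\setminus\Omega$. With $\rho(x)=|x_n-g(\hat x)|$, we have $d\ge\rho/2$ on $\overline\Omega$. So the sheets $u_i^\pm$ extend to $\overline{\Omega^\pm}$, and integrating \eqref{eq:D2} in the $x_n$ direction gives
\begin{equation}\label{eq:log}
|Du_i^\pm-L_i^\pm|\le C\sigma\ell(\rho)\qquad\text{on }\Omega^\pm .
\end{equation}
We write $u_i$ for the function equal to $u_i^\pm$ on $\Omega^\pm$.

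Cover $N$ by $C\delta^{1-n}$ balls $B_{2\delta}(x^0)$ centred on the graph of $g$. If $d(x^0)>10\delta$, then over such a ball $V$ consists of two sheets with gradient at most $C\lambda$. Otherwise $V$ has height at most $C\lambda\delta$ at scale $\delta$ about a point of $\D$, by \eqref{eq:h}, and we use \eqref{eq:mean} and \eqref{eq:alm}. In total,
\begin{equation}\label{eq:strip}
|\mu|(N)+\int_{N\times\R^k}|\nabla y|^2\dV\le C\lambda^2\delta=o(\sigma^2).
\end{equation}

\textbf{Step 3:} \emph{The first variation.} For a $k\times n$ matrix $p$, let
\[
F(p)=\det(I+p^Tp)^{1/2},\qquad T(p)=F(p)(I+p^Tp)^{-1}=I+\tfrac12|p|^2I-p^Tp+O(|p|^4).
\]
Then $F'(p)=pT(p)$. Test $V$ with the fields $(Y(x),0)$ and $(0,Y'(x))$, where $Y$ and $Y'$ are fixed and compactly supported in $Q$. Using \eqref{eq:strip} and $\int\operatorname{div}Y\dx=0$, we get
\begin{equation}\label{eq:fv}
\sum_i\int_\Omega\langle T(Du_i)-I,DY\rangle\dx=o(\sigma^2),\qquad \sum_i\int_\Omega\langle F'(Du_i),DY'\rangle\dx=o(\sigma).
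\end{equation}

Suppose that we are in the twisted case. Take $Y=\zeta e_n$ and $Y'=\zeta e_\kappa$, where $\int_\Pi\zeta=1$, so that $\int_{\Omega^\pm}D_n\zeta=\mp1+O(\tau)$. By \eqref{eq:log}, replacing $Du_i$ by $a_i^\pm\otimes e_n$ in \eqref{eq:fv} costs $O(\lambda\sigma)$ in the first identity and $O(\sigma)$ in the second. Hence
\[
\sum_i\frac1{(1+|a_i^-|^2)^{1/2}}=\frac2{(1+|a|^2)^{1/2}}+O(\lambda\sigma),\qquad \sum_i\frac{a_i^-}{(1+|a_i^-|^2)^{1/2}}=O(\sigma).
\]
The map $b\mapsto b(1+|b|^2)^{-1/2}$ is odd and bi-Lipschitz near $0$, so the second relation gives $a_2^-=-a_1^-+O(\sigma)$. The first then gives $|a_1^-|^2=|a|^2+O(\lambda\sigma)$, and so $|a_1^-|=|a|+O(\sigma)$. Since $|a_1^--a|\le t$, there is an orthogonal map $\mathsf R$ of $\R^k$ with
\[
\mathsf Ra_1^-=a+O(\sigma),\qquad |\mathsf R-I|\le Ct/\lambda .
\]
In the untwisted case we put $\mathsf R=I$.

\textbf{Step 4:} \emph{Removing the twist.} Define
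\[
h=\tfrac12(u_1+u_2)\ \text{ on }\Omega,\qquad w=\tfrac12(u_1-u_2)\ \text{ on }\Omega^+,\qquad w=\tfrac12\mathsf R(u_1-u_2)\ \text{ on }\Omega^-.
\]
In both cases, \eqref{eq:log} and Step 3 give
\begin{equation}\label{eq:hw}
|Dh|+|Dw-L|\le C\sigma\ell(\rho)\qquad\text{on }\Omega .
\end{equation}
Let $x^0\in Q$ lie on the graph of $g$, and put $x^\pm=x^0\pm\delta e_n$. We claim that
\begin{equation}\label{eq:jump}
|h(x^+)-h(x^-)|+|w(x^+)-w(x^-)|\le C\lambda\delta .
\end{equation}
Let $r=d(x^0)=|x^0-z|$, where $Z\in\D$. If $r\le10\delta$, then all four values $u_i(x^\pm)$ are within $C\lambda\delta$ of $y_Z$ by \eqref{eq:h}, and the claim follows.

Suppose that $r>10\delta$. The two sheets over $B_{r/2}(x^0)$ join the $u_i^+$ to the $u_i^-$ in some order, and their gradients oscillate by at most $C\sigma$. Use \eqref{eq:log} at $x^0\pm\frac r4e_n$. It shows that the matrices of two joined half-sheets differ by at most $C\sigma\ell(r)=o(\lambda)$. As $|L|\ge c\lambda$, our labelling ensures that $u_i^+$ is joined to $u_i^-$, and
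\[
t\le C\sigma\ell(r),\qquad |u_i(x^+)-u_i(x^-)|\le C\lambda\delta .
\]
This proves \eqref{eq:jump} when $\mathsf R=I$. In the twisted case, \eqref{eq:J} gives
\[
|u_1-u_2|(x^0)\le2|a|\,|g(\hat x^0)-z_n|+C\sigma r\ell(r)\le C\sigma\sqrt r+C\lambda\delta,
\]
since $|g(\hat x^0)-z_n|\le m(r)+\tau^3$. Moreover $t^2\sqrt r\le C\sigma^2\ell(r)^2\sqrt r\le C\sigma^2$. Therefore
\[
|\mathsf R-I|\,|u_1-u_2|(x^0)\le C\frac{t\sigma\sqrt r}{\lambda}+C\lambda\delta\le C\frac{\sigma^3}{\lambda t}+C\lambda\delta\le C\lambda\delta,
\]
by the choice of $\delta$. This completes the proof of \eqref{eq:jump}.

Extend $h$ and $w$ across $N$ by linear interpolation in $x_n$. By \eqref{eq:jump}, the extensions are $C\lambda$-Lipschitz on $Q$.

\textbf{Step 5:} \emph{The limits.} Consider $h/\sigma$ and $(w-Lx)/\sigma$. They are bounded at $e_n$, by \eqref{eq:J} with $Z=0$. Their gradients are at most $C\ell(\rho)$ on $\Omega$, and their Dirichlet energy on $N$ is at most $C\delta/\tau^2\to0$. Their second derivatives are locally bounded off $\Pi$. So they converge strongly in $W^{1,2}(Q)$, and locally in $C^1$ off $\Pi$, to functions $\bar h$ and $\phi$. The limits have gradients at most $C\ell(|x_n|)$, so they are continuous. By \eqref{eq:seq},
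\begin{equation}\label{eq:hom}
x\cdot D\bar h=\bar h\quad\text{and}\quad x\cdot D\phi=\phi\qquad\text{a.e.\ on }B_2\setminus B_1 .
\end{equation}

The function $\phi$ is harmonic off $\Gamma_\infty$. Indeed, the minimal surface system and \eqref{eq:D2} give $\Delta u_i=o(\sigma)$ locally off $\Gamma_\infty$. If a point of $\Pi$ lies outside $\Gamma_\infty$, then $\mathsf R=I$ and each $u_i^+$ continues smoothly to $u_i^-$ near it.

Since $F'$ is odd and $F''(p)=I+O(|p|^2)$, we have $\sum_iF'(Du_i)=2Dh+O(\lambda^2|Dh|)$ on $\Omega$. So the second identity in \eqref{eq:fv} shows that $\bar h$ is harmonic in $Q$.

Since $T(p)$ depends only on $p^Tp$, we have $\sum_iT(Du_i)=2T(Dw)+O(|Dh|^2)$ on $\Omega$. So the first identity in \eqref{eq:fv} gives
\[
\int_Q\langle T(Dw)-T(L),DY\rangle\dx=O(\sigma^2).
\]
Divide by $\lambda\sigma$ and put $\bar L=\lim L/\lambda$. In the limit, the matrix $\langle\bar L,D\phi\rangle I-\bar L^TD\phi-D\phi^T\bar L$ is divergence free. Its distributional divergence is $-\bar L^T\Delta\phi$, so $\bar L^T\phi$ is harmonic in $Q$.

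We claim that, in a suitable orthonormal basis of $\R^k$, \emph{each component of $\phi$ is harmonic off its own zero set}. If $\Gamma_\infty$ does not span $\Pi$, then it lies in a subspace of dimension $\le n-2$. It is then removable, and $\phi$ is harmonic. Otherwise \eqref{eq:rankone} holds, and $\bar a\cdot\phi$ is harmonic, where $\bar a=\lim a/\lambda\ne0$. For $z\in\Gamma$ and fixed small $r$, \eqref{eq:J} and \eqref{eq:hw} give $w(z+re_n)=ra+O(\sigma r\ell(r))$. As $L$ takes values in $\R a$, the part of $\phi(z+re_n)$ orthogonal to $\bar a$ is $O(r\ell(r))$ for $z\in\Gamma_\infty\cap Q$. So this part vanishes on $\Gamma_\infty$, and the claim follows.

Now let $\varphi$ be a component of $\phi$ or of $\bar h$. Test its equation with $\psi(|x|^2)(\varphi-s)^+$ and with $\psi(|x|^2)(\varphi+s)^-$, and let $s\downarrow0$. This gives
\[
\int\big(\psi|D\varphi|^2+2\psi'\varphi\,x\cdot D\varphi\big)\dx=0 .
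\]
Together with \eqref{eq:hom} and the definition \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:zero}
\Q(\bar h)=\Q(\phi)=0 .
\end{equation}

\textbf{Step 6:} \emph{Expansion of the area.} Let $G(v,p)=\psi(|x|^2+|v|^2)F(p)$, where we suppress the dependence on $x$. This function is unchanged when $v$ and $p$ are multiplied by the same orthogonal map of $\R^k$, and in particular it is even. Its quadratic Taylor term at $(0,0)$ is $\psi'|v|^2+\frac12\psi|p|^2$, the integrand of $\Q$. Its Hessian at any point with $|v|+|p|\le C\lambda$ differs by $o(1)$ from that at $(0,0)$. Hence, on $\Omega$,
\[
\sum_iG(u_i,Du_i)=2G(w,Dw)+2\big(\psi'|h|^2+\tfrac12\psi|Dh|^2\big)+o(1)\big(|h|^2+|Dh|^2\big).
\]
Over $N$, both $\int\psi(|X|^2)\dV$ and $2\int G(w,Dw)\dx$ are within $C\lambda^2\delta=o(\sigma^2)$ of $2\int\psi(|x|^2)\dx$, by \eqref{eq:strip} and Step 4. Therefore
\[
M=2\int_Q\big(G(w,Dw)-\psi(|x|^2)\big)\dx+2\sigma^2\Q(\bar h)+o(\sigma^2).
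\]
Expand the remaining integral about the linear function $Lx$. The graph of $L$ is a plane through the origin. So the term of order zero vanishes, because $\psi(|X|^2)$ has the same integral over all such planes. The term of order one vanishes, because such a plane is a critical point of $\int\psi(|X|^2)\,\mathrm d\mathcal H^n$. By the strong convergence in Step 5, the remainder is $\sigma^2\Q(\phi)+o(\sigma^2)$. Thus, by \eqref{eq:zero},
\[
M=2\sigma^2\big(\Q(\phi)+\Q(\bar h)\big)+o(\sigma^2)=o(\sigma^2).
\]
This contradicts \eqref{eq:M}, and Theorem \ref{thm:decay} is proved.\qed

\part{Conclusion}

\section{Proof of Main Theorem}\label{sec:proof}

We now prove Theorem \ref{thm:main}. All constants depend only on $n$ and $k$, and $c$ is taken sufficiently small.

\textbf{Step 1:} \emph{The multiplicity.} By \eqref{eq:mean}, $|y|\le CE$ on $\spt\|\widetilde V\|\cap C_{15/16}$. So the restriction of $\widetilde V$ to $C_{15/16}$ belongs to $\V_\beta$. Along any sequence with $E\to0$, a subsequence converges in $\BB_1$ to $q|P_0|$, where $q\in\{0,1,2\}$. If $q\le1$, then monotonicity or Allard's theorem gives the first alternative.

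If the masses in $\BB_2$ are bounded, then we may also take a limit in $\BB_2$. This limit gives no mass to $P_0\cap\partial\BB_1$, which is the only part of $\partial\BB_1$ where the measures $\|V\|\res\BB_1$ could concentrate. Hence $q\ge3/2$ in this case. From now on we may assume that $\widetilde V\res C_{15/16}$, which we rename $V$, is as close to $2|P_0|$ as we wish.

\textbf{Step 2:} \emph{Iteration.} Put $r_0=1/100$. By \eqref{eq:mean} and \eqref{eq:alm}, $|\mu|(B_{7/8})\le CE^2$. Hence $W(Z,4r_0)\le C_0E^2$ for $Z\in\D\cap C_{4/5}$. Let $r_m=\theta^mr_0$, $\rho_0=4/5$ and $\rho_{m+1}=\rho_m-r_m>3/4$. We claim that
\[
W(Z,r_m)\le C_02^{-m}E^2\qquad\text{for }Z\in\D\cap C_{\rho_m}.
\]
Suppose that this holds up to $m$, and let $Z\in\D\cap C_{\rho_{m+1}}$. Applying Lemma \ref{lem:height} on each interval $[r_{i+1}/2,r_i/2]$ and summing, we get $H(Z,s)\le CE$ for $r_m/2\le s\le r_0/2$, with $C$ independent of $m$. By \eqref{eq:sup}, $|y-y_Z|\le CE\max\{|X-Z|,r_m\}$ on $\spt\|V\|$. Also $W^*(Z,r_m)\le C_02^{-m}E^2$. So $V$ is $CE$-flat at $(Z,r_m)$, and Theorem \ref{thm:decay} gives the claim for $m+1$.

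Define $\gamma\in(0,\frac12)$ by $\theta^{2\gamma}=1/2$. We have shown that, for $Z\in\D\cap C_{3/4}$,
\begin{equation}\label{eq:final}
W(Z,r)\le CE^2r^{2\gamma}\ \text{ for }r\le4r_0,\qquad |y-y_Z|\le CE|x-z|\ \text{ on }\spt\|V\| .
\end{equation}
In particular $\Theta_V(Z)=2$, and $Z$ is the only point of the support over $z$.

\textbf{Step 3:} \emph{The graph.} Let $x\in B_{2/3}\setminus\Gamma$. Apply Proposition \ref{prop:curv} if $d(x)\le r_0/R$, and Lemma \ref{lem:split} otherwise. In either case $V$ consists of two disjoint sheets near $x$, with
\begin{equation}\label{eq:finalD2}
|Du(x)|\le CE,\qquad |D^2u(x)|\le CE\min\{d(x),1\}^{\gamma-1}.
\end{equation}
Let $f(x)$ be the pair of their values, and put $f(z)=2\llbracket y_Z\rrbracket$ on $\Gamma$. Then $\Lip f\le CE$ on $B_{2/3}$: use \eqref{eq:finalD2} on segments which miss $\Gamma$, and \eqref{eq:final} on those which meet it. The varifolds $V$ and $\mathbf v(f)$ have the same support and multiplicity in $C_{2/3}$, so they are equal there. This proves (1), and also (2) at points outside $\D$.

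\textbf{Step 4:} \emph{Tangent cones.} Let $Z\in\D\cap C_{5/8}$, and put $f_{z,r}(\xi)=r^{-1}(f(z+r\xi)-y_Z)$. At almost every $x$, each value $f^i$ satisfies $|f^i-y_Z-Df^i(x-z)|\le C|(X-Z)^\perp|$. Integrating along rays, and using \eqref{eq:mono} and \eqref{eq:final}, we find for $s<r\le r_0$ that
\[
\|\G(f_{z,r},f_{z,s})\|_{L^2(B_1)}\le C\int_s^rW(Z,2\rho)^{1/2}\,\frac{\mathrm d\rho}{\rho}\le CEr^\gamma .
\]
So $f_{z,r}$ converges as $r\to0$ to a function $v_z$ which is homogeneous of degree one, with $\Lip v_z\le CE$. Put $\alpha=\gamma/(n+2)$. Interpolating between the $L^2$ and Lipschitz bounds gives
\begin{equation}\label{eq:rate}
\sup_{B_1}\G(f_{z,r},v_z)\le CEr^{2\alpha}.
\end{equation}

Let $\BC$ be any tangent cone at $Z$. Its support is the graph of $v_z$. It is invariant under translation along the subspace $S=\{\Theta_\BC\ge2\}$, because $\Theta_\BC(0)=2$. By upper semi-continuity of density, the rescalings of $\Gamma$ accumulate only on $\pi(S)$. So, by \eqref{eq:finalD2}, $\BC$ is locally a sum of two affine graphs over $\R^n\setminus\pi(S)$. These are disjoint, since $\Theta_\BC<2$ there. There are three possibilities.
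\begin{itemize}
\item If $\dim S=n$, then $\BC=2|S|$.
\item If $\dim S=n-1$, then $\BC$ consists of four distinct half-planes with boundary $S$.
\item If $\dim S\le n-2$, then $\R^n\setminus\pi(S)$ is connected, so $\BC$ consists of two planes meeting in $S$.
\end{itemize}
In each case $\BC=\mathbf v(v_z)$. With \eqref{eq:rate}, this proves (2) and (4) at scales below $r_0$. At larger scales the estimates follow from the bound $|y|\le CE$.

For $z,z'\in\Gamma\cap B_{5/8}$ we have $\G(f_{z,r},f_{z',r})\le CE|z-z'|/r$. If $|z-z'|\le r_0^2$, take $r=|z-z'|^{1/2}$ in \eqref{eq:rate}. This gives
\begin{equation}\label{eq:holder}
\sup_{B_1}\G(v_z,v_{z'})\le CE|z-z'|^\alpha,
\end{equation}
which is trivial when $|z-z'|>r_0^2$. This proves (3).

\textbf{Step 5:} \emph{The derivative.} For $z\in\Gamma$, let $\A_z$ be the set of values of $Dv_z$. It has two elements if $z\in\T$, and is $\{Df(z)\}$ otherwise. For $x\notin\Gamma$, let $\A_x=\{Df(x)\}$. We claim that, for $x\in B_{1/2}$ and $z\in\Gamma\cap B_{5/8}$,
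\begin{equation}\label{eq:A}
\text{each element of }\A_x\text{ lies within }CE|x-z|^\alpha\text{ of }\A_z .
\end{equation}
We use the following observation. If two pairs of affine maps are within $\eps r$ of each other on a ball of radius $r$, then their pairs of gradients are within $C\eps$. Indeed, one of the two matchings is optimal on at least half of the ball.

Each $v_z$ is a pair of linear maps on either side of some hyperplane. So for $x\in\Gamma$, \eqref{eq:A} follows from \eqref{eq:holder}. Now let $x\notin\Gamma$, with $r=d(x)=|x-z'|$ and $z'\in\Gamma$. We may assume that $r\le r_0/2$. On $B_{r/2}(x)$, \eqref{eq:finalD2} and \eqref{eq:rate} show that the first order Taylor polynomials of the sheets at $x$ are within $CEr^{1+\alpha}$ of $y_{Z'}+v_{z'}(\cdot-z')$. This gives \eqref{eq:A} for $z'$, and then \eqref{eq:holder} gives it for $z$.

Conclusion (5) follows from \eqref{eq:A} if $x'\in\Gamma$, or if $[x,x']$ contains a point of $\Gamma\setminus\T$. It remains to treat the case in which $[x,x']$ misses $\Gamma$. We may assume that $s=|x-x'|\le r_0$. If $d(x)\ge2s$, we integrate \eqref{eq:finalD2}. Otherwise there is $z\in\Gamma$ within $2s$ of $x$. Along the segment, $Df$ is then continuous and stays within $CEs^\alpha$ of the set $\A_z$, which has at most two elements. So it varies by at most $CEs^\alpha$. This proves (5).

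The same connectedness argument shows that a continuous selection of $Df$ along a segment missing $\T$ obeys the estimate in (5), with a larger constant.

\textbf{Step 6:} \emph{Local structure.} Suppose that $\BC_Z$ is not a multiplicity $2$ plane. Then $p_1\ne p_2$ for each $\llbracket p_1\rrbracket+\llbracket p_2\rrbracket\in\A_z$. So there are $e\in\R^n$, $b\in\R^k$ and $c_0>0$ with $|b\cdot(p_1-p_2)e|\ge2c_0$ for these pairs. By \eqref{eq:A}, the same bound with $c_0$ holds for all elements of $\A_x$ when $x$ is near $z$. In particular no tangent cone near $Z$ is a multiplicity $2$ plane. Hence $\Gamma$ has no Lebesgue density points near $z$, and so has measure zero there.

Near $z$, label the sheets off $\Gamma$ so that $\varphi=b\cdot(u_1-u_2)$ satisfies $D_e\varphi\ge c_0$, and put $u_1=u_2=y_{Z'}$ at points $z'\in\Gamma$. The functions $u_i$ are Lipschitz, as in Step 3. So $\Sigma=\{\varphi=0\}$ is a Lipschitz graph in the direction $e$, and it contains $\Gamma$. Two points on the same side of $\Sigma$ can be joined on that side by three segments whose total length is comparable to their distance. By Step 5, $Du_i$ is therefore $\alpha$-H\"older continuous up to $\Sigma$ on each side. By the implicit function theorem, $\Sigma$ is of class $C^{1,\alpha}$.

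If $z\in\T$, then the two one-sided limits of $Df$ differ at $z$, and hence at all nearby points of $\Sigma$. Since $Df$ is continuous at every point outside $\T$, these points are all twisted. If $z\notin\overline\T$, then $Df$ is H\"older continuous near $z$ by (5), and hence so are $Du_1$ and $Du_2$. Finally, if $z\in\overline\T$, then \eqref{eq:holder} shows that $v_z$ is a limit of functions whose graphs are invariant along $(n-1)$-dimensional subspaces. So $\BC_Z$ cannot consist of two planes meeting in dimension $\le n-2$. This proves (6) and completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{DHMSS22}

\bibitem[All72]{All72} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[Alm00]{Alm00} F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem[BDD25]{BDD25} C.~Brena, S.~Decio and C.~De~Lellis, \emph{Remarks and conjectures on stationary varifolds}, arXiv:2503.00651.

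\bibitem[BK17]{BK17} S.~Becker-Kahn, \emph{Transverse singularities of minimal two-valued graphs in arbitrary codimension}, J. Differential Geom. \textbf{107} (2017), 241--325.

\bibitem[BKMW25]{BKMW25} S.~Becker-Kahn, P.~Minter and N.~Wickramasekera, \emph{On the nature of stationary integral varifolds near multiplicity 2 planes}, arXiv:2507.13148 (2025).

\bibitem[CN13]{CN13} J.~Cheeger and A.~Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. \textbf{66} (2013), 965--990.

\bibitem[CV26]{CV26} M.~Carducci and B.~Velichkov, \emph{Uniqueness of one-phase cones with isolated singularity}, arXiv:2609.35175.

\bibitem[CW25]{CW25} L.~Cheng and L.~Wang, \emph{A regularity theory for stationary two-valued harmonic functions}, arXiv:2503.23318.

\bibitem[DHMSS22]{DHMSS22} C.~De~Lellis, J.~Hirsch, A.~Marchese, L.~Spolaor and S.~Stuvard, \emph{Fine structure of the singular set of area minimizing hypersurfaces modulo $p$}, arXiv:2201.10204.

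\bibitem[HS79]{HS79} R.~Hardt and L.~Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. (2) \textbf{110} (1979), 439--486.

\bibitem[HS24]{HS24} J.~Hirsch and L.~Spolaor, \emph{Dimension of the singular set for $2$-valued stationary Lipschitz graphs}, arXiv:2401.00279.

\bibitem[KMW26]{KMW26} B.~Krummel, P.~Minter and N.~Wickramasekera, \emph{A branch set stratification for stationary varifolds with epsilon-regularity}, arXiv:2606.01511.

\bibitem[Men10]{Men10} U.~Menne, \emph{A Sobolev Poincar\'e type inequality for integral varifolds}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 369--408.

\bibitem[MW24]{MW24} P.~Minter and N.~Wickramasekera, \emph{A structure theory for stable codimension 1 integral varifolds with applications to area minimising hypersurfaces mod $p$}, J. Amer. Math. Soc. \textbf{37} (2024), 861--927.

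\bibitem[OAI26]{OAI26} OpenAI, \emph{A codimension-one bound for the singular set of a stationary integral varifold}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem[Rei64]{Rei64} E.~R. Reifenberg, \emph{An epiperimetric inequality related to the analyticity of minimal surfaces}, Ann. of Math. (2) \textbf{80} (1964), 1--14.

\bibitem[Sim83]{Sim83} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem[Sim93]{Sim93} L.~Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. \textbf{38} (1993), 585--652.

\bibitem[Sms68]{Sms68} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem[Wei99]{Wei99} G.~S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. \textbf{138} (1999), 23--50.

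\bibitem[Wic14]{Wic14} N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. (2) \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
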